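# One contraction proves existence and approximation for the Tosin–Frasca equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tosin and Frasca proved that the equation $\partial_t\mu+\nabla\cdot(\mu\,v[\mu])=0$ has probability measure solutions, and that limits of a grid scheme are solutions. We deduce both results from one inequality: a map on random velocities is a $\frac12$-contraction in a weighted $L^1$ norm. Its fixed point gives the solution, and the scheme gives an approximate fixed point. The proof uses no compactness, no Gronwall lemma and no existence theorem for differential equations. It needs fewer hypotheses than the original, and it shows that the scheme converges at rate $\Delta t+\sqrt h$ with no relation between the two mesh sizes.

## 1. The theorem

Let $\mathcal P_1$ be the set of Borel probability measures on $\mathbb R^d$ with finite first moment, with the distance
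$$W_1(\mu,\nu)=\sup\Big\{\int f\,d(\mu-\nu)\;:\; f\text{ is 1-Lipschitz}\Big\}.$$
Fix $T>0$ and $\bar\mu\in\mathcal P_1$. Let $v:\mathcal P_1\times\mathbb R^d\to\mathbb R^d$ satisfy, for some $V,L>0$ and all $\mu,\nu,x,y$,
$$|v[\mu](x)|\le V,\qquad |v[\mu](x)-v[\nu](y)|\le L\big(|x-y|+W_1(\mu,\nu)\big).\tag{H}$$
A *weak solution* is a curve $\mu\in C([0,T];\mathcal P_1)$ such that, for all $\phi\in C_c^\infty(\mathbb R^d)$ and $t\in[0,T]$,
$$\int\phi\,d\mu_t=\int\phi\,d\bar\mu+\int_0^t\!\!\int v[\mu_s]\cdot\nabla\phi\,d\mu_s\,ds.\tag{1}$$

The scheme studied in [1] is due to Piccoli and Tosin [2]. Let $h>0$, let $N\ge1$ be an integer, and put $\tau=T/N$ and $t_n=n\tau$. Partition $\mathbb R^d$ into the cells $E_i=h\big(i+[-\frac12,\frac12)^d\big)$, $i\in\mathbb Z^d$, and choose any points $x_i\in E_i$. For a probability measure $\nu$, let $\Pi\nu$ be the measure with constant density $h^{-d}\nu(E_i)$ on each $E_i$. The scheme is
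$$\lambda_0=\Pi\bar\mu,\qquad \lambda_{n+1}=\Pi\big((\mathrm{id}+\tau w_n)_\#\lambda_n\big),\qquad w_n=v[\lambda_n](x_i)\ \text{ on }E_i,\tag{2}$$
where $\#$ denotes push-forward. Each step moves mass by a bounded distance, so $\lambda_n\in\mathcal P_1$. For $t=t_n+\theta\tau$ with $\theta\in[0,1]$, put $\Lambda_t=(1-\theta)\lambda_n+\theta\lambda_{n+1}$.

**Theorem.** *Assume* (H).

**(a)** *There is a weak solution $\mu$.*

**(b)** *For this solution, and for every choice of $h$, $N$ and $(x_i)$,*
$$\sup_{0\le t\le T}W_1(\Lambda_t,\mu_t)\le 3e^{4LT}\varepsilon,\qquad\text{where}\quad \varepsilon=V\tau+\sqrt d\,h+\big(\sqrt d\,VTh\big)^{1/2}.$$

This contains both main theorems of [1], which we number as in the December 2010 arXiv version.

- Theorem 5 of [1] is (a) under two further hypotheses: $v[\mu]$ is affine in $\mu$, and $\bar\mu$ has a finite second moment.
- Theorem 12 of [1] also assumes that $h,\tau\to0$ with $h=o(\tau)$, and that the curves $\Lambda$ converge in $C([0,T];\mathcal P_1)$. It concludes that the limit is a weak solution. By (b), the curves converge to the weak solution $\mu$ whenever $h,\tau\to0$. This also gives Corollary 13 of [1] without its hypothesis on supports.

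## 2. Earlier proofs, and what is new

**Existence.** The proof in [1] discretizes time, bounds two moments, applies a compactness criterion in $\mathcal P_1$ and the Arzelà–Ascoli theorem, and passes to the limit in a consistency estimate. Another standard proof goes back to Dobrushin [3]; see also [4]. It freezes a curve of measures, solves the characteristic equations, estimates their dependence on the curve, and finds a fixed point among curves of measures. Piccoli and Rossi [5] show instead that a time discretization is a Cauchy sequence.

The simplest earlier proof that I know is Lagrangian. One solves $\dot X=v[\operatorname{law}X](X)$ as a differential equation in a Banach space of maps or random variables, and applies the chain rule. Versions under various hypotheses appear in Golse [6], in Cavagnari, Lisini, Orrieri and Savaré [7], and in Boulard, Hayat, Piccoli and Trélat [8, Proposition 2.4].

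**Approximation.** The scheme has required an analysis of its own, which takes six further lemmas in [1].

- Piccoli and Rossi [5] prove convergence in $W_1$, with an error estimate, when $\tau\to0$ and $h/\tau\to0$. They use Wasserstein stability estimates for flows.
- Carlini and Silva [9] treat a semi-Lagrangian scheme, which they identify with that of [2] in dimension one. They use compactness, assume $h^2/\tau\to0$, and allow more general coefficients.
- Delarue, Lagoutière and Vauchelet obtain order $\frac12$ for upwind-type schemes under a CFL condition, for linear equations [10] and for the aggregation equation [11]. They allow discontinuous fields, which are not covered here.

**What is new.** We keep the Lagrangian viewpoint, but take the *velocity* as the unknown and measure it in $L^1$ jointly in time and chance. This has three consequences.

1. *No theory of differential equations in Banach spaces is needed.* Vector-valued integration and the Cauchy–Lipschitz theorem are replaced by one use of Fubini's theorem and the contraction principle, on all of $[0,T]$ at once.
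2. *The scheme needs no separate stability or compactness argument.* Its piecewise constant velocities lie in the same space as the exact one. The inequality that proves existence therefore also bounds the numerical error.
3. *The conclusion is stronger.* To my knowledge, (b) has not been stated for this scheme under (H) alone with no mesh condition. Its order is the one suggested by [10, 11].

For (a) in isolation, the gain over the Lagrangian proof is modest, since ours is still a Picard argument. The larger gain is for the two results together: one short lemma and a rounding estimate replace the ten auxiliary results of [1].

The ingredients are classical. The exponential weight is Bielecki's [12]. Iterating on derivatives in $L^1$ is familiar from differential inclusions, following Filippov [13]. Reading a transport scheme as a random walk with martingale errors is an idea I take from [14, 10].

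We use Fubini's theorem, the completeness of $L^1$, and the fundamental theorem of calculus for Lipschitz functions. We also use Banach's principle: a self-map of a nonempty complete metric space with Lipschitz constant less than $1$ has a fixed point.

## 3. Proof of existence

Fix a probability space $(\Omega,\mathbb P)$ carrying a random vector $\xi$ with law $\bar\mu$. For an integrable random vector $Y$, put $F(Y)=v[\operatorname{law}Y](Y)$. The definition of $W_1$ and (H) give
$$W_1(\operatorname{law}Y,\operatorname{law}Y')\le\mathbb E|Y-Y'|,\qquad \mathbb E|F(Y)-F(Y')|\le2L\,\mathbb E|Y-Y'|.\tag{3}$$

A *velocity* is a measurable map $b:[0,T]\times\Omega\to\mathbb R^d$ with $|b|\le V$. Modulo null sets, velocities form a closed subset of $L^1$. They are therefore a complete metric space for the norm
$$\|b\|=\int_0^Te^{-4Lt}\,\mathbb E|b_t|\,dt.$$
Define
$$X^b_t=\xi+\int_0^tb_s\,ds,\qquad(\Phi b)_t=F(X^b_t).$$
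The paths of $X^b$ are $V$-Lipschitz. By (3), so is the curve $t\mapsto\operatorname{law}X^b_t$ in $\mathcal P_1$. Since $v$ is continuous and bounded by $V$, $\Phi b$ is again a velocity.

**Lemma.** *For all velocities $b$ and $c$, $\ \|\Phi b-\Phi c\|\le\frac12\|b-c\|$.*

*Proof.* By (3) and Fubini's theorem,
$$\|\Phi b-\Phi c\|\le2L\int_0^Te^{-4Lt}\int_0^t\mathbb E|b_s-c_s|\,ds\,dt\le2L\int_0^T\frac{e^{-4Ls}}{4L}\,\mathbb E|b_s-c_s|\,ds=\tfrac12\|b-c\|.\qquad\square$$

Thus $\Phi$ is well defined modulo null sets, and it has a fixed point $a$. Put $\mu_t=\operatorname{law}X^a_t$, a Lipschitz curve in $\mathcal P_1$. For $\phi\in C_c^\infty(\mathbb R^d)$, along each path,
$$\phi(X^a_t)=\phi(\xi)+\int_0^ta_s\cdot\nabla\phi(X^a_s)\,ds.$$
Take expectations and use $a_s=v[\mu_s](X^a_s)$, which holds almost everywhere on $[0,T]\times\Omega$. The result is (1). This proves (a). $\blacksquare$

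## 4. Proof of the error bound

Choose $\Omega$ in Section 3 so that it also carries random vectors $U_0,U_1,\dots$, uniform on $[-\frac12,\frac12)^d$ and independent of each other and of $\xi$. This choice does not depend on the mesh, so neither do $a$ and $\mu$.

For any velocity $b$, the Lemma gives $\|b-a\|\le\|b-\Phi b\|+\frac12\|b-a\|$. Hence, for all $t\in[0,T]$,
$$\mathbb E|X^b_t-X^a_t|\le e^{4LT}\|b-a\|\le2e^{4LT}\|b-\Phi b\|.\tag{4}$$
We apply this to the velocity of a particle that follows the scheme.

**Step 1: the particle.** Let $Q(x)$ be the centre of the cell containing $x$. Define
$$Z_0=Q(\xi),\qquad Y_n=Z_n+hU_n,\qquad B_n=w_n(Z_n),\qquad Z_{n+1}=Q(Y_n+\tau B_n).$$
The points $Y_n$ and $Z_n$ lie in the same cell, so $B_n=w_n(Y_n)$. If a random vector $R$ is independent of $U_n$, then $Q(R)+hU_n$ has law $\Pi(\operatorname{law}R)$. By induction and (2),
$$\operatorname{law}Y_n=\lambda_n\qquad(0\le n\le N).$$

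Let $b$ be the velocity equal to $B_n$ on $[t_n,t_{n+1})$. Let $\eta_n=Z_{n+1}-Z_n-\tau B_n$ be the rounding error. Summing over the steps gives
$$Y_n-X^b_{t_n}=hU_n+\big(Q(\xi)-\xi\big)+\sum_{j<n}\eta_j.\tag{5}$$
The first two terms on the right each have length at most $\frac12\sqrt d\,h$.

**Step 2: the rounding errors.** Condition on $\xi,U_0,\dots,U_{n-1}$. This fixes $Z_n$, $B_n$ and $\eta_0,\dots,\eta_{n-1}$. Since $Z_n\in h\mathbb Z^d$, the $l$-th coordinate of $\eta_n$ is
$$h\big(\lfloor s+u\rfloor-s\big),\qquad\text{where } s=\tau B_{n,l}/h\ \text{ and }\ u=U_{n,l}+\tfrac12.$$
Here $u$ is uniform on $[0,1)$. With $p=s-\lfloor s\rfloor$, this coordinate equals $h(1-p)$ with probability $p$, and $-hp$ otherwise. Its mean is zero, and its variance is
$$h^2p(1-p)\le h^2\operatorname{dist}(s,\mathbb Z)\le h^2|s|=h\tau|B_{n,l}|.$$
So the $\eta_n$ are orthogonal in $L^2$, and $\mathbb E|\eta_n|^2\le\sqrt d\,Vh\tau$. The sum in (5) therefore has $L^2$ norm, and hence $L^1$ norm, at most $(\sqrt d\,VTh)^{1/2}$. Since $X^b$ is $V$-Lipschitz in time, (5) yields
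$$\mathbb E|Y_n-X^b_t|\le\varepsilon\qquad\text{whenever }|t-t_n|\le\tau.\tag{6}$$

**Step 3: conclusion.** On the event $Y_n\in E_i$ we have
$$|B_n-F(Y_n)|=|v[\lambda_n](x_i)-v[\lambda_n](Y_n)|\le L\sqrt d\,h\le L\varepsilon.$$
For $t\in[t_n,t_{n+1})$, this bound together with (3) and (6) gives
$$\mathbb E|b_t-(\Phi b)_t|\le\mathbb E|B_n-F(Y_n)|+\mathbb E|F(Y_n)-F(X^b_t)|\le3L\varepsilon.$$
Integrating against $e^{-4Lt}$, we get $\|b-\Phi b\|\le\frac34\varepsilon$. By (3), (4) and (6), whenever $|t-t_n|\le\tau$,
$$W_1(\lambda_n,\mu_t)\le\mathbb E|Y_n-X^b_t|+\mathbb E|X^b_t-X^a_t|\le\varepsilon+\tfrac32e^{4LT}\varepsilon\le3e^{4LT}\varepsilon.$$
Finally, $\Lambda_t$ is a convex combination of two such measures $\lambda_n$, and $W_1(\cdot,\mu_t)$ is convex because it is a supremum of affine functions. This proves (b). $\blacksquare$

## 5. Remarks

**1. The original statement needs even less.** Under the condition $h=o(\tau)$ of [1], the variance computation can be skipped. Inserting the trivial bound $|\eta_j|\le\sqrt d\,h$ in (5) gives (6) with
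$$\varepsilon=V\tau+\sqrt d\,h\,(1+T/\tau),$$
which tends to zero. Step 3 is unchanged.

**2. The time-discrete scheme.** Take instead $Y_0=\xi$, $B_n=F(Y_n)$ and $Y_{n+1}=Y_n+\tau B_n$. Then $Y_n=X^b_{t_n}$, and Step 3 applies with $\varepsilon=V\tau$. The interpolated laws of these $Y_n$ are the curves from which [1] extracts a subsequence to prove existence. So that whole sequence converges, at rate $\tau$.

**3. The order $\sqrt h$ is sharp.** The standard random walk example shows this; compare [10]. Take $d=1$, $v\equiv V$, $\bar\mu=\delta_0$ and $h=2V\tau$. Then $\mu_T=\delta_{VT}$, and the $\eta_j$ are independent and equal to $\pm h/2$ with equal probability. Since $N=2VT/h$, the central limit theorem and the second moment bound of Step 2 give
$$W_1(\lambda_N,\mu_T)=\mathbb E\Big|hU_N+\sum_{j<N}\eta_j\Big|\sim\sqrt{VTh/\pi}\qquad(N\to\infty).$$
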